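\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\gH}{\mathfrak H}
\newcommand{\1}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\LL}{\mathrm{LLL}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Rapidly rotating Bose gases]{The lowest Landau level approximation for rapidly rotating Bose gases, uniformly in the particle number}
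\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ bosons in a three-dimensional harmonic trap rotating close to the centrifugal limit. They interact through a repulsive potential with small scattering length, possibly with a hard core. We prove that the ground state energy is that of a contact interaction projected on the lowest Landau level, with a relative error that does not depend on $N$. This solves a problem posed by Lewin and Seiringer in 2009. Starting from the Schr\"odinger Hamiltonian, we then obtain Gross--Pitaevskii theory at large filling factor and a local density approximation in the fractional quantum Hall regime. The proof combines localization in Fock space with a decomposition into cells, and needs no information on the strongly correlated ground states.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

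\section{Introduction}

Rotation acts on a cloud of cold atoms as a magnetic field acts on electrons. When the rotation frequency approaches that of the trap, vortices become so numerous that the condensate is predicted to melt into bosonic fractional quantum Hall liquids~\cite{Coo}. Most theoretical work on this regime starts from the effective Hamiltonian
\begin{equation}\label{eq:HLLL}
H_N^\LL=\omega\sum_{j=1}^N L_j+g\sum_{i<j}\delta(z_i-z_j).
\end{equation}
It acts on the $N$-fold symmetric tensor power of the lowest Landau level (LLL)
$$\gH=\big\{u\in L^2(\C):\ u(z)e^{|z|^2/2}\text{ is entire}\big\}.$$
Here $L=z\partial-\bar z\bar\partial$ is the angular momentum and $1-\omega$ is the rotation frequency, in units of the trap frequency. The mean-field version of~\eqref{eq:HLLL} is the Gross--Pitaevskii (GP) problem
\begin{equation}\label{eq:GP}
E^\GP_N=\inf\Big\{\omega\av{u,Lu}+\frac g2\int_\C|u|^4:\ u\in\gH,\ \|u\|^2=N\Big\}.
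\end{equation}

Actual atoms move in three dimensions, can occupy every Landau level, and interact through a potential of positive range. With $x=(z,s)\in\C\times\R$ and $\nabla_A=\nabla-i(-x^2,x^1,0)$, their Hamiltonian in the rotating frame is
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N(h_0+\omega L)_j+\sum_{i<j}W_a(x_i-x_j),\qquad h_0=\frac{-\nabla_A^2+s^2-3}{2}.
\end{equation}
It acts on symmetric functions in $L^2(\R^{3N})$, and $W_a=a^{-2}W(\cdot/a)\ge0$ has scattering length $a$. We identify $\gH$ with $\ker h_0$ through $u\mapsto u(z)\pi^{-1/4}e^{-s^2/2}$. For small $a$, one expects~\eqref{eq:H} to reduce to~\eqref{eq:HLLL} with
$$g=\sqrt{8\pi}\,a,$$
and we fix this value of $g$ throughout. The physics then depends on $\kappa=a/(N\omega)$, and the following is known.
\begin{itemize}
\item If $\omega$ and $Na$ are fixed, so that $\kappa\sim N^{-2}$, Lieb and Seiringer~\cite{LiSe} derived the three-dimensional GP functional from~\eqref{eq:H}.
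\item If $\kappa\ll1$, there are many particles per vortex. Lieb, Seiringer and Yngvason~\cite{LSY} derived~\eqref{eq:GP} in this regime, taking the effective model~\eqref{eq:HLLL} as their starting point.
\item If $\kappa\sim1$, the filling factor is of order one. This is the quantum Hall regime. Lewin and Seiringer~\cite{LS} derived~\eqref{eq:HLLL} from~\eqref{eq:H}, with relative errors containing $aN^{1/2}$ in the upper bound and $Na^{1/3}$ in the lower bound. Seiringer and Yngvason~\cite{SY} obtained the higher Haldane pseudopotentials, at fixed $N$.
\end{itemize}
In the quantum Hall regime, the effective model was therefore justified only for $a\ll N^{-3}$. In the discussion following their Theorem~1, Lewin and Seiringer state as an open problem that, at fixed $\kappa$, there should be error bounds independent of $N$. Yngvason~\cite[Section~8]{Yng} asked two related questions: to show that GP theory persists as $\omega\to0$ whenever $\kappa\to0$, and to describe what replaces it at finite $\kappa$.

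The purpose of this paper is to solve the problem of Lewin and Seiringer. We also address Yngvason's questions when the energy per particle is small compared with the Landau gap. We obtain the GP energy for $\kappa\to0$, and the limiting energy and density profile for fixed $\kappa$.

We follow the strategy devised by Lewin, Nam and Rougerie~\cite{LNR} for the nonlinear Schr\"odinger limit. They project the interaction on the low-lying one-body states and pay for the error with the energy of the excited particles. They then restrict the many-body state to these modes by localization in Fock space~\cite{Lew}, and analyze it with the de Finetti measure of~\cite{CKMR}. For us the low-lying space is $\gH$. The first two steps lead to~\eqref{eq:HLLL}, and the de Finetti measure leads from there to~\eqref{eq:GP}.

The obstacle to uniformity in $N$ is that the projection fails wherever $a^{-1}$ bosons gather in a unit area. It is natural to cap the number of particles in cells, as in~\cite{LY}. But confining particles to such cells costs much more kinetic energy than the interaction energy that we want to compute. We therefore use the cells only to \emph{count} particles. The kinetic energy is spent globally, in a Dyson lemma whose scatterers are weakened in crowded cells. Only afterwards do we cut the state, project each piece back on $\gH$, and reassemble the pieces. The same cutting procedure gives the upper bound.

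Several other tools are borrowed. Dyson's lemma and the use of pair correlations in trial states go back to~\cite{Dys,LY}, and both were adapted to the LLL in~\cite{LS}. Spending only the high-energy part of the kinetic energy in Dyson's lemma is an idea of~\cite{LSS,LiSe}. Averaging over translated tilings comes from~\cite{CLY}.

\section{Main results}

As in~\cite{LS}, we assume that $W:\R^3\to[0,\infty]$ is radial, integrable outside some ball, and has scattering length one:
$$\inf\Big\{\int_{\R^3}|\nabla f|^2+W|f|^2:\ 1-f\in\dot H^1(\R^3)\Big\}=4\pi .$$
We take $N\ge2$ and $0<\omega<1$, and denote by $E_N$ and $E_N^\LL$ the ground state energies of~\eqref{eq:H} and~\eqref{eq:HLLL}.

\subsection{Error bounds for the lowest Landau level approximation}
The relevant energy per particle is
$$\mu=a+\omega+\sqrt{Na\omega},$$
to be compared with the gap of $h_0$, which equals $1$.

\begin{theorem}[\textbf{Uniform validity of the LLL model}]\label{thm:main}\mbox{}\\
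Let $\eps=\mu^{1/20}$ and $\tau=\int_{|x|>\eps^{-2}}W$. There are universal constants $c_0,C>0$ such that, whenever $\eps+\tau\le c_0$,
\begin{equation}\label{eq:main}
\big|E_N-E_N^\LL\big|\le C(\eps+\tau)\,\mu N.
\end{equation}
If in addition $K^{-1}N^{-2}\le\kappa\le K$, then
\begin{equation}\label{eq:relative}
\Big|\frac{E_N}{E_N^\LL}-1\Big|\le C_K(\eps+\tau),
\end{equation}
where $C_K$ depends only on $K$.
\end{theorem}

\begin{remark}[Fixed $\kappa$]
We have $\mu=a\big(1+(\kappa N)^{-1}+\kappa^{-1/2}\big)$. Hence $E_N/E_N^\LL\to1$ as $a\to0$ at fixed $\kappa$, uniformly in $N$, as predicted in~\cite{LS}. For compactly supported $W$ the error is at most $C_\kappa a^{1/20}$. We do not expect this exponent to be optimal.\hfill$\triangle$
\end{remark}

\subsection{Error bounds for Gross--Pitaevskii theory}

\begin{theorem}[\textbf{The Gross--Pitaevskii regime}]\label{thm:GP}\mbox{}\\
For all values of the parameters,
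\begin{equation}\label{eq:GPbound}
E^\GP_N-\frac{gN}{2\pi}\le E_N^\LL\le E^\GP_N .
\end{equation}
Consequently, under the assumptions of~\eqref{eq:relative},
\begin{equation}\label{eq:GPfull}
\Big|\frac{E_N}{E_N^\GP}-1\Big|\le C_K\big(\eps+\tau+\sqrt\kappa\big).
\end{equation}
\end{theorem}

For the effective model, the relative error $\kappa^{1/2}$ improves on the $\kappa^{1/10}$ of~\cite{LSY}. We do not treat the case $Na\omega\gtrsim1$, in which higher Landau levels are expected to contribute.

\subsection{The quantum Hall regime}
Let $\I=\sum_{i<j}\delta(z_i-z_j)$ and let $\cN$ be the particle number, both acting on the bosonic Fock space $\cF(\gH)$. By a \emph{state} we mean a density operator on a Fock space that commutes with $\cN$ and has a bounded particle number. We write $\rho_\Gamma(z)$ for the one-body density of a state $\Gamma$, integrated over $s$.

\begin{proposition}[\textbf{Pressure of the homogeneous gas}]\label{pro:pressure}\mbox{}\\
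There is a convex non-decreasing function $p:\R\to[0,\infty)$, vanishing on $(-\infty,0]$ and with $p'(0^+)\ge1/(2\pi)$, such that
\begin{equation}\label{eq:pressure}
\lim_{N\to\infty}\frac1N\sup_{\Gamma\text{ state on }\cF(\gH)}\Big\{\int_\C V(z/\sqrt N)\rho_\Gamma(z)\,dz-\av{\I}_\Gamma\Big\}=\int_\C p(V(z))\,dz
\end{equation}
for every bounded, almost everywhere continuous $V$ that equals $-1$ outside a bounded set.
\end{proposition}

Taking $V$ constant on a domain identifies $p$ as the zero-temperature pressure of $\I$. Its Legendre transform $e(\varrho)=\sup_t(t\varrho-p(t))$ is the energy per unit area at density $\varrho$, that is, at filling factor $\pi\varrho$.

\begin{theorem}[\textbf{Local density approximation}]\label{thm:LDA}\mbox{}\\
Let $N\to\infty$ and $a\to0$, at arbitrary relative speeds, with $\omega N/g\to\lambda\in(0,\infty)$. Define $t_*>0$ by $p(t_*)=\lambda/\pi$. Then
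\begin{equation}\label{eq:LDA}
\frac{E_N}{gN}\longrightarrow t_*-\frac\pi\lambda\int_0^{t_*}p=\min_{\varrho\ge0,\ \int\varrho=1}\int_\C\big(e(\varrho)+\lambda|z|^2\varrho\big).
\end{equation}
For any ground states $\Psi_N$ of $H_N$, the densities $\rho_{\Psi_N}(\sqrt N\,\cdot)$ converge weakly, as probability measures, to the minimizer $\varrho_\lambda(z)=p'(t_*-\lambda|z|^2)$.
\end{theorem}

\begin{remark}[A sharp edge]
The limiting filling factor $\pi\varrho_\lambda$ is at least $1/2$, the Laughlin value, on the disk $\lambda|z|^2<t_*$, and it vanishes outside. The profile thus has a jump for every $\lambda$. Stepped profiles were predicted in~\cite{CLRS} by assuming the local density approximation. At the level of GP theory, that approximation is proved in~\cite{NR}. We do not compute $p$ here.\hfill$\triangle$
\end{remark}

Section~\ref{sec:loc} explains how to cut a state into cells and how to reassemble it. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the remaining results in Section~\ref{sec:limits}.

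\section{Localization in the lowest Landau level}\label{sec:loc}

\subsection{Preliminaries}
Let $P$ be the projector on $\gH\subset L^2(\R^3)$ and $Q=1-P$. Subsets of $\C$ and functions on $\C$ are regarded as $s$-independent objects on $\R^3$. Set
$$c=\bar\partial+z/2,\qquad c_s=(\partial_s+s)/\sqrt2,\qquad Z=z-c .$$
Then $c$, $c_s$ and $Z^*$ are annihilation operators of three independent modes, with $h_0=2c^*c+c_s^*c_s\ge Q$ and $L+1=Z^*Z-c^*c$. On $\gH$ we have $Z=z$. Hence
$$h:=h_0+\omega(L+1)=(2-\omega)c^*c+c_s^*c_s+\omega Z^*Z$$
has compact resolvent and satisfies, for every $\eps>0$,
\begin{equation}\label{eq:h}
(1-\omega)h_0+\omega P|z|^2P\le h\le\Big(1+\frac\omega\eps\Big)h_0+(1+\eps)\omega|z|^2,\qquad \omega|z|^2\le2h .
\end{equation}
A tilde indicates that $\omega$ per particle has been added. Thus $\tilde H$ has one-body part $h$, $\tilde E_n=E_n+\omega n$, and
$$\av{\tilde H^\LL}_\Gamma=\omega\int|z|^2\rho_\Gamma+g\av{\I}_\Gamma .$$
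Both $\tilde E_n$ and $\tilde E_n^\LL$ are non-negative and non-decreasing in $n$.

Define $k_z\in\gH$ by $\av{k_z,u}=u(z)$. Then $P=\int|k_z\rangle\langle k_z|\,dz$, and $\Pi(z,\xi)=\av{k_z,k_\xi}$ has modulus $\pi^{-1}e^{-|z-\xi|^2/2}$. Let $b(f)$ be the annihilation operator of $f$, and set $b_z=b(k_z)$ and $\|X\|_\Gamma^2=\Tr(X^*X\Gamma)$. For a state on $\cF(\gH)$ we have $\rho_\Gamma(z)=\|b_z\|_\Gamma^2$ and $\av{\I}_\Gamma=\frac12\int\|b_z^2\|_\Gamma^2\,dz$. On $\gH\otimes\gH$, the operator $2\pi\delta$ projects on relative angular momentum zero, so $\I\le\cN^2$. We put
$$q(z)=\tfrac12\|b_z^2\|_\Gamma^2+\rho_\Gamma(z),\qquad\text{so that}\qquad\int q=\av{\I+\cN}_\Gamma .$$

\begin{lemma}[\textbf{Pairs are controlled by the contact energy}]\mbox{}\\
For every state $\Gamma$ on $\cF(\gH)$,
\begin{equation}\label{eq:pair}
\|b_z^2\|_\Gamma^2\ge\rho_\Gamma(z)^2-\rho_\Gamma(z)/\pi,\qquad\|b_zb_\xi\|_\Gamma^2\le q(z)+q(\xi).
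\end{equation}
For every measurable $\chi:\C\to[0,1]$,
\begin{equation}\label{eq:toeplitz}
\big\|b(P\chi k_z)^2-\chi(z)^2b_z^2\big\|_\Gamma^2\le8\iint\big|\chi(\xi)\chi(\xi')-\chi(z)^2\big|^2\,|\Pi(z,\xi)\Pi(z,\xi')|\,q(\xi)\,d\xi\,d\xi' .
\end{equation}
\end{lemma}

\begin{proof}
With $n_z=b_z^*b_z$ we have $n_zn_\xi=b_z^*b_\xi^*b_zb_\xi+\Pi(z,\xi)b_z^*b_\xi$. Taking $\xi=z$ and using $\av{n_z^2}\ge\av{n_z}^2$ gives the first bound. The second follows from $|\av{n_zn_\xi}|\le\frac12\av{n_z^2+n_\xi^2}$ and $|\av{b_z^*b_\xi}|\le\frac12\av{n_z+n_\xi}$.

For~\eqref{eq:toeplitz}, insert $b(P\chi k_z)=\int\Pi(z,\xi)\chi(\xi)b_\xi\,d\xi$ and the same formula with $\chi=1$. Then use the Cauchy--Schwarz inequality, $\int|\Pi(z,\xi)|\,d\xi=2$, and~\eqref{eq:pair}.
\end{proof}

Our constructions lose a few particles. The next lemma bounds the cost of putting them back. Related comparisons between particle numbers appear in~\cite{WMS}.

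\begin{lemma}[\textbf{Chemical potential}]\label{lem:chem}\mbox{}\\
For $1\le n\le2N$ we have $\mu_n:=\tilde E_n^\LL-\tilde E_{n-1}^\LL\le C\mu$. In particular $\tilde E^\LL_n\le C\mu n$.
\end{lemma}

\begin{proof}
Let $\Psi$ be an $n$-particle ground state and let $\varphi_m\in\gH$ be normalized, with $L\varphi_m=m\varphi_m$. For $b=b(\varphi_m)$, the variational principle gives
$$\mu_{n+1}\|b^*\Psi\|^2-\mu_n\|b\Psi\|^2\le\av{[b,[\tilde H^\LL,b^*]]}_\Psi=\omega(m+1)+2g\int|\varphi_m|^2\rho_\Psi .$$
We sum over $m<m_0$, using $\|b^*\Psi\|^2=1+\|b\Psi\|^2$ and $\sum_m|\varphi_m|^2=1/\pi$. This yields
$$\mu_{n+1}\le\max\big\{\mu_n,\ \omega m_0+2gn/(\pi m_0)\big\}.$$
Choose $m_0=\lceil\sqrt{gN/\omega}\,\rceil$ and argue by induction from $\mu_1=\omega$.
\end{proof}

We finally recall localization in Fock space~\cite{Lew}. Let $T$ be a contraction between one-body spaces and $\Gamma$ a state. Second quantize the isometry $u\mapsto Tu\oplus\sqrt{1-T^*T}\,u$ and trace out the second factor. The resulting state $\Gamma_T$ has reduced density matrices $T^{\otimes k}\Gamma^{(k)}(T^*)^{\otimes k}$ for all $k$. If $T$ is a projector, the law of $\cN$ in $\Gamma_T$ is that of $\sum_jT_j$ in $\Gamma$. One-body density matrices are denoted by $\gamma$ and normalized to the particle number.

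\subsection{Cutting a state into cells}
In the rest of this section, $\eps$ is any sufficiently small number and $\nu\ge1$ is arbitrary. We set
$$\ell=\eps^{-3},\qquad n_*=\nu\eps^{-8},\qquad\theta(n)=\min(1,n_*/n).$$
The letter $\eta$ stands for any quantity bounded by $Ce^{-1/(C\eps^2)}$. It absorbs powers of $1/\eps$, but not of $\nu$.

We tile $\C$ by squares $B$ of side $\ell$, called cells, and define
$$B_j=\{z\in B:\dist(z,B^c)>j/\eps\},\qquad d_B(z)=\dist(z,B_3).$$
Let $\chi_B:\C\to[0,1]$ be $\eps$-Lipschitz, equal to $1$ on $B_4$ and to $0$ outside $B_3$. The kernel of $S=\sum_B\1_{B_1}P\1_{B^c}$ is supported in $|z-\xi|>1/\eps$, so Schur's test gives
\begin{equation}\label{eq:S}
P\1_B\psi=P\psi-S\psi\ \text{ on }B_1,\qquad\|S\psi\|\le\eta\|\psi\|,\qquad\|zS\psi\|\le\eta\big(\|\psi\|+\|z\psi\|\big).
\end{equation}
A state on $\cF(\gH)$ is called an \emph{$n$-state of the cell $B$} if it has at most $n$ particles and its density is at most $ne^{-d_B^2}$.

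Let now $\Psi\in L^2(\R^{3M})$ be symmetric and normalized, with one-body density matrix $\gamma$. Write $\Psi=\sum_{\mathbf n}\Psi_{\mathbf n}$ according to the numbers $\mathbf n=(n_B)$ of particles in the cells. We translate the tiling uniformly at random, then draw $\mathbf n$ with probability $\|\Psi_{\mathbf n}\|^2$, and denote the expectation by $\E$.

Let $G_B$ be the localization of $\Psi_{\mathbf n}/\|\Psi_{\mathbf n}\|$ by $P\1_B$. It has at most $n_B$ particles. With $I_B=\frac12\int_{B_1}\|b_z^2\|^2_{G_B}\,dz$, we define the \emph{truncated interaction}
\begin{equation}\label{eq:J}
J(\Psi)=\E\sum_B\theta(n_B)I_B=\frac12\,\E\sum_B\int_{B_1}\big\|\theta(\cN_B+2)^{1/2}\,b(\1_Bk_z)^2\Psi\big\|^2dz .
\end{equation}
Here $\cN_B$ counts the particles in $B$. The two expressions agree because the vectors $b(\1_Bk_z)^2\Psi_{\mathbf n}$ are mutually orthogonal. Finally we set
$$\Gamma_B=(G_B)_{P\chi_BP}\quad\text{if }n_B\le n_*,\qquad\Gamma_B=\text{vacuum}\quad\text{if }n_B>n_* .$$
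Since $\|\chi_Bk_z\|^2\le e^{-d_B(z)^2}$, this is an $n_B$-state of $B$ in the first case. It is a $0$-state in the second.

\begin{proposition}[\textbf{Cutting}]\label{pro:cut}\mbox{}\\
Let $\Lambda=M-\E\sum_B\av{\cN}_{\Gamma_B}$ be the mean number of lost particles. Then
\begin{align}
\E\sum_B\av{\I}_{\Gamma_B}&\le(1+C\eps)J(\Psi)+C\eps\nu M,\label{eq:cutI}\\
\E\sum_B\int|z|^2\rho_{\Gamma_B}&\le(1+\eps)\Tr(P|z|^2P\gamma)+C\eps\int(1+|z|^2)\rho_\Psi,\label{eq:cutV}\\
\Lambda&\le3\Tr(Q\gamma)+C\eps^2\big(M+J(\Psi)/\nu\big),\label{eq:cutN}\\
\Big\|\rho_\Psi-\E\sum_B\rho_{\Gamma_B}\Big\|_{L^1}&\le2\sqrt{M\Lambda}.\label{eq:cutrho}
\end{align}
If $\Psi\in\gH^{\otimes M}$, then moreover
\begin{equation}\label{eq:JI}
J(\Psi)\le(1+C\eps)\av{\I}_\Psi+C\eps M .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1, interaction.} Let $n_B\le n_*$. Apply~\eqref{eq:toeplitz} to $G_B$ and $\chi_B$, and integrate over $z$. The resulting coefficient of $q(\xi)$ is at most $C\eps^2$, by the Lipschitz bound. For $\xi\notin B_1$ it is at most $C\int_{B_3}|\Pi(z,\xi)|\,dz\le\eta$. Since $\int_{B_1}q\le I_B+n_B$ and $\int q\le2n_*n_B$, we get
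$$\av{\I}_{\Gamma_B}\le(1+\eps)I_B+C\eps(I_B+n_B)+\eta\nu n_B,$$
which gives~\eqref{eq:cutI}.

For~\eqref{eq:JI}, drop $\theta$ in~\eqref{eq:J} and apply~\eqref{eq:toeplitz} to $\Psi$ and $\chi=\1_B$. When $z\in B_1$, the integrand vanishes unless $\xi$ or $\xi'$ is at distance at least $1/\eps$ from $z$. Thus $J(\Psi)\le(1+\eps)\av{\I}_\Psi+\eta\av{\I+\cN}_\Psi$.

\medskip\noindent\textbf{Step 2, one-body terms.} Put $T_B=P\chi_BP\1_B$. Operators of the form $\1_BX\1_B$ preserve $\mathbf n$, so averaging their expectations over $\mathbf n$ gives their expectations in $\Psi$. It is thus enough to estimate $T_B\psi$ for $\psi\in L^2(\R^3)$.

Let $u_B=P\1_B\psi$. Then $\sum_B\|u_B\|^2\le\|\psi\|^2$ and $c(\chi_Bu_B)=(\bar\partial\chi_B)u_B$. From $zT_B\psi=PZ\chi_Bu_B$ and~\eqref{eq:S} we obtain
$$\Big(\sum_B\|zT_B\psi\|^2\Big)^{1/2}\le\|zP\psi\|+\eta\big(\|\psi\|+\|z\psi\|\big)+\eps\|\psi\| .$$
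This implies~\eqref{eq:cutV}. Likewise $\|Q\chi_Bu_B\|\le\|c(\chi_Bu_B)\|\le\eps\|u_B\|$, so that
$$\sum_B\|T_B\psi\|^2\ge\sum_B\|\chi_BP\psi\|^2-(\eps^2+\eta)\|\psi\|^2 .$$
The average of $\sum_B\chi_B^2$ over translations is at least $(1-8\eps^2)^2$. Denoting by $m_B'$ the mean particle number of $(G_B)_{P\chi_BP}$, we conclude that
\begin{equation}\label{eq:loss}
\E\sum_B(n_B-m'_B)\le\Tr(Q\gamma)+C\eps^2M .
\end{equation}

\medskip\noindent\textbf{Step 3, crowded cells.} Let $m_B=\int_{B_1}\rho_{G_B}$, so that $m_B'\le m_B\le n_B$. By~\eqref{eq:pair} we have $2I_B\ge m_B^2/\ell^2-m_B$. If $n_B>n_*$, the inequality $m_B^2/n_B\ge2m_B-n_B$ gives
$$n_B\le2(n_B-m_B)+\frac{\eps^2}{\nu}\big(2\theta(n_B)I_B+n_B\big).$$
Together with~\eqref{eq:loss}, this proves~\eqref{eq:cutN}.

\medskip\noindent\textbf{Step 4, density.} Let $\gamma_B$ be the block in $B$ of the one-body density matrix of $\Psi_{\mathbf n}/\|\Psi_{\mathbf n}\|$. That of $\Gamma_B$ is $X\gamma_BX$, with $X=P\chi_BP$ or $X=0$. As $(1-X)^2\le1-X^2$,
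$$\Tr|\gamma_B-X\gamma_BX|\le2\,n_B^{1/2}\big(n_B-\av{\cN}_{\Gamma_B}\big)^{1/2}.$$
The Cauchy--Schwarz inequality now gives~\eqref{eq:cutrho}.
\end{proof}

\subsection{Gluing cells in the lowest Landau level}

\begin{lemma}[\textbf{Gluing}]\label{lem:glue}\mbox{}\\
For each cell $B$ of a tiling, let $\Gamma_B$ be an $n_B$-state, with $n_B\le n_*$ and $M=\sum_Bn_B<\infty$. Let $G=\bigotimes_B(\Gamma_B)_{\1_B}$ and $\Gamma=G_P$. Then $\Gamma$ has at most $M$ particles, and
$$\av{\I}_\Gamma\le(1+\eps)\sum_B\av{\I}_{\Gamma_B}+\eta\nu M,\qquad\Big|\rho_\Gamma-\sum_B\rho_{\Gamma_B}\Big|\le\eta\sum_Bn_Be^{-d_B^2/4}.$$
\end{lemma}

\begin{proof}
Let $\Gamma'_B=(\Gamma_B)_{P\1_B}$, with density $\rho'_B$. We expand $b_z=\sum_Bb(\1_Bk_z)$. Each factor of $G$ commutes with its own particle number, and therefore
$$\rho_\Gamma=\sum_B\rho'_B,\qquad\av{\I}_\Gamma=\sum_B\av{\I}_{\Gamma'_B}+\sum_{B\ne B'}\int\rho'_B\rho'_{B'} .$$
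Since $d_B\ge3/\eps$ on $B^c$,
$$\Big|\sqrt{\rho'_B(z)}-\sqrt{\rho_{\Gamma_B}(z)}\Big|\le\int_{B^c}|\Pi(z,\xi)|\sqrt{\rho_{\Gamma_B}(\xi)}\,d\xi\le\eta\sqrt{n_B}\,e^{-d_B(z)^2/8}.$$
This gives the density estimate, as well as $\rho_B'\le Cn_Be^{-d_B^2/4}$. For $B\ne B'$ we have $d_B+d_{B'}\ge6/\eps$, so the cross terms add up to at most $\eta n_*M$.

Finally, every $\Phi\in\gH\otimes\gH$ satisfies $\|\delta^{1/2}(P\1_B)^{\otimes2}\Phi\|\le\|\delta^{1/2}\Phi\|+\|(1-\1_B^{\otimes2})\Phi\|$. Hence
$$\av{\I}_{\Gamma'_B}\le(1+\eps)\av{\I}_{\Gamma_B}+C\eps^{-1}n_*\int_{B^c}\rho_{\Gamma_B},$$
and the last term is at most $\eta\nu n_B$.
\end{proof}

\section{Error bounds for the lowest Landau level approximation}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We choose
$$\eps=\mu^{1/20},\qquad\nu=\mu/a,\qquad r=a\eps^{-3},\qquad R=r^{1/3},\qquad\beps=\eps+\tau .$$
For later use we note that
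\begin{equation}\label{eq:par}
an_*=\mu\eps^{-8},\qquad n_*r=\eps^9,\qquad r\le\eps^{17},\qquad\omega\le\eps^{20},\qquad\eta\le C\eps\mu .
\end{equation}

Split $W_a=W_a^<+W_a^>$ at $|x|=a\eps^{-2}\le r/2$, so that $\int W_a^>=a\tau$. The scattering solution of $W_a^<$ lies between $0$ and $1$. Using it as a trial function for $W_a$, we see that the scattering length $a'$ of $W_a^<$ satisfies $a(1-\tau)\le a'\le a$.

We need two standard facts~\cite[Lemma~2.5 and Appendix~C]{LSSY}. The first is Dyson's lemma. If $U$ is the uniform probability density on $\{r/2<|x|<r\}$, then for all $\phi\in H^1$,
\begin{equation}\label{eq:Dyson}
\int_{|x|<r}\big(|\nabla\phi|^2+W_a^<|\phi|^2\big)\ge4\pi a'\int U|\phi|^2 .
\end{equation}
The second is that there is a radial function $0\le f\le1$, equal to $1$ for $|x|\ge r$, such that $v=|\nabla f|^2+W_a^<f^2$ satisfies
\begin{equation}\label{eq:f}
\int v=\frac{4\pi a'}{1-a'/r}\le4\pi a(1+\eps).
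\end{equation}

\subsection{Projecting the interaction with fixed scatterers}
The next lemma plays the role of the truncation of the two-body Hamiltonian in~\cite{LNR}. Its constants do not depend on the number of scatterers.

\begin{lemma}[\textbf{Weighted Dyson lemma}]\label{lem:Dyson}\mbox{}\\
Consider finitely many points $y_j\in\R^3$ and weights $\alpha_j\ge0$ such that $\sum_j\alpha_j\1(|x-y_j|<R)\le1$ for all $x$. Then, for $\psi$ in the form domain,
$$\av{\psi,h_0\psi}+\frac12\sum_j\int W_a(x-y_j)|\psi|^2\ge(1-C\beps)\,2\pi a\sum_j\alpha_j|(P\psi)(y_j)|^2-C\eps\mu\|\psi\|^2 .$$
\end{lemma}

\begin{proof}
Let $\vartheta=\sum_j\alpha_j\1(|x-y_j|<r)\le1$. By the H\"older and Poincar\'e--Sobolev inequalities, and because $(r/R)^3=r^2$,
$$\int_{|x-y_j|<r}|\phi|^2\le Cr^2\int_{|x-y_j|<R}\big(|\nabla|\phi||^2+|\phi|^2\big).$$
We sum with the weights $\alpha_j$ and use the diamagnetic inequality. This gives
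\begin{equation}\label{eq:theta}
\vartheta\le Cr^2(h_0+1).
\end{equation}

Write $\psi=\psi_<+\psi_>$ with $\psi_<=\1(h_0\le1/\eps)\psi$. Then $\frac12\|\nabla_A\psi_>\|^2\le(1+\frac32\eps)\av{\psi,h_0\psi}$. The components of $\nabla_A$ are linear in $c,c^*,c_s,c_s^*$, so those of $\nabla_A\psi_<$ belong to the range of $\1(h_0\le1/\eps+2)$. Hence~\eqref{eq:theta} gives $\int\vartheta|\nabla_A\psi_<|^2\le Cr^2\eps^{-2}\|\psi\|^2$. It follows that
\begin{equation}\label{eq:kin}
\frac12\int\vartheta|\nabla_A\psi|^2\le(1+C\eps)\av{\psi,h_0\psi}+Cr^2\eps^{-3}\|\psi\|^2,
\end{equation}
where $r^2\eps^{-3}=a^2\eps^{-9}\le\eps\mu$.

Next we apply~\eqref{eq:Dyson} to $|\psi|$ around each $y_j$, with weight $\alpha_j\le1$:
\begin{equation}\label{eq:soft}
\frac12\int\vartheta|\nabla_A\psi|^2+\frac12\sum_j\int W_a(x-y_j)|\psi|^2\ge2\pi a'\av{\psi,\mathcal U\psi},\qquad\mathcal U=\sum_j\alpha_jU(\cdot-y_j).
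\end{equation}
We have $\mathcal U\ge(1-\eps)P\mathcal UP-\eps^{-1}Q\mathcal UQ$. Since $\mathcal U\le Cr^{-3}\vartheta$, the bound~\eqref{eq:theta} shows that
$$a\eps^{-1}Q\mathcal UQ\le C\frac{a}{\eps r}\,h_0=C\eps^2h_0 .$$
Finally, $x\mapsto|(P\psi)(y+x)|^2e^{|x|^2}$ is the squared modulus of an entire function of $z$, times a real exponential in $s$. It is therefore subharmonic, and $\int U(x-y)|P\psi(x)|^2dx\ge e^{-r^2}|P\psi(y)|^2$. Inserting these bounds and~\eqref{eq:kin} in~\eqref{eq:soft} proves the lemma.
\end{proof}

\subsection{Bound on the localized energy}

\begin{proposition}[\textbf{Lower bound by the truncated interaction}]\label{pro:lower}\mbox{}\\
Let $\Psi$ be a normalized $N$-boson wave function with $\av{\tilde H}_\Psi\le C\mu N$. Then
$$\av{\tilde H}_\Psi\ge\omega\Tr(P|z|^2P\gamma)+(1-C\beps)\,gJ(\Psi)-C\eps\mu N .$$
\end{proposition}

\begin{proof}
We fix the tiling and average over its translations at the end.

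\medskip\noindent\textbf{Step 1, choice of the weights.} Given $x_2,\dots,x_N$, let $n'_B$ be the number of these points in $B$. Let $m_j$ be the number of indices $k\notin\{1,j\}$ with $|x_k-x_j|<2R$. Put
$$\alpha_j=\frac{\theta(n'_B+1)}{1+\theta(n'_B+1)\,m_j}\quad\text{if }x_j\in B_1,$$
and $\alpha_j=0$ if $x_j$ lies in no $B_1$. Suppose that $k$ points with non-zero weight are within distance $R$ of some $x$. They lie in the same cell and each has $m_j\ge k-1$. Their total weight is thus at most $k\theta/(1+\theta(k-1))\le1$.

We may therefore apply Lemma~\ref{lem:Dyson} in the variable $x_1$. By~\eqref{eq:h} and symmetry,
\begin{multline}\label{eq:step1}
\av{\tilde H}_\Psi\ge\omega\Tr(P|z|^2P\gamma)-C\eps\mu N\\
+(1-C\beps)\,2\pi aN(N-1)\iint\alpha(y)\,\big|(P\otimes1)\Phi(y,y)\big|^2\,dy\,dX .
\end{multline}
Here $X=(x_3,\dots,x_N)$, $\Phi=\Psi(\cdot,\cdot,X)$, and $\alpha(y)$ is the value of $\alpha_2$ at $x_2=y$.

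Let $\theta_B=\theta(2+\#\{k\ge3:x_k\in B\})$, which depends only on $X$. For $y\in B_1$ we have $0\le\theta_B-\alpha(y)\le\theta_B^2m_2$, and only points of $B$ contribute to $m_2$. Hence
\begin{equation}\label{eq:alpha}
\int_{B_1\times\R}\big(\theta_B-\alpha(y)\big)\,dy\le C\theta_B\,n_*R^3=C\eps^9\theta_B .
\end{equation}

\medskip\noindent\textbf{Step 2, projecting the second particle.} For $y\in B_1$,
$$(P\otimes1)\Phi(y,y)=\big(P\1_B\otimes P\1_B+P\1_B\otimes Q\1_B+P\1_{B^c}\otimes\1_B\big)\Phi(y,y).$$
Call the three terms $\Phi_1(y),\Phi_2(y),\Phi_3(y)$. We use the pointwise bound
$$|(P\phi)(y)|^2\le C\int e^{-|z_x-z_y|^2/2}|\phi(x)|^2dx$$
and the symmetry of $\Phi$. They give $|\Phi_1(y)|^2\le C\|(\1_B\otimes\1_B)\Phi\|^2$, and
$$\int_{B_1\times\R}|\Phi_2|^2\le C\|(\1_{B_1}Q\1_B\otimes\1_B)\Phi\|^2,\qquad\int_{B_1\times\R}|\Phi_3|^2\le C\|(e_B\otimes\1_B)\Phi\|^2,$$
with $e_B=\1_{B^c}e^{-\dist(z,B_1)^2/4}$. On the other hand,
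\begin{equation}\label{eq:split}
\alpha\,|\Phi_1+\Phi_2+\Phi_3|^2\ge(1-\eps)\theta_B|\Phi_1|^2-(\theta_B-\alpha)|\Phi_1|^2-2\eps^{-1}\theta_B\big(|\Phi_2|^2+|\Phi_3|^2\big).
\end{equation}
Integrating $|\Phi_1|^2$ over $s$ produces a factor $(2\pi)^{-1/2}$, and $2\pi a(2\pi)^{-1/2}=g/2$. By~\eqref{eq:J}, the first term of~\eqref{eq:split} thus contributes $(1-C\beps)gJ(\Psi)$ to the average of~\eqref{eq:step1}.

\medskip\noindent\textbf{Step 3, error terms.} Let $Y$ be a bounded one-body operator. Applying it to the first variable of $\Psi$ leaves a function symmetric in $x_2,\dots,x_N$. Since $n'_B\,\theta(n'_B+1)\le n_*$, it follows that
$$N(N-1)\int\theta_B\,\|(Y\otimes\1_B)\Phi\|^2\,dX\le n_*\Tr(Y^*Y\gamma).$$
This is the point where one factor $N$ is replaced by $n_*$. We use this bound for $Y=\1_B$, $Y=\1_{B_1}Q\1_B$ and $Y=e_B$. We have $\sum_Be_B^2\le\eta$, and~\eqref{eq:S} gives
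$$\sum_B\|\1_{B_1}Q\1_B\psi\|^2\le2\|Q\psi\|^2+\eta\|\psi\|^2 .$$
With~\eqref{eq:alpha}, the negative terms of~\eqref{eq:split} therefore cost at most
$$Can_*\big(\eps^9N+\eps^{-1}\Tr(Q\gamma)+\eta N\big).$$
Now $\Tr(Q\gamma)\le2\av{\tilde H}_\Psi\le C\eps^{20}N$, so this is at most $C\eps\mu N$ by~\eqref{eq:par}.
\end{proof}

\subsection{Trial states with short-range correlations}

\begin{proposition}[\textbf{Gluing for the Schr\"odinger Hamiltonian}]\label{pro:upper}\mbox{}\\
Let the $\Gamma_B$ be as in Lemma~\ref{lem:glue}. There is a state $\hat\Gamma$ on $\cF(L^2(\R^3))$ with at most $M$ particles such that
$$\av{\tilde H}_{\hat\Gamma}\le(1+C\beps)\sum_B\av{\tilde H^\LL}_{\Gamma_B}+C\beps\mu M,\qquad\av{\cN}_{\hat\Gamma}\ge\sum_B\av{\cN}_{\Gamma_B}-C\eps^2M .$$
\end{proposition}

\begin{proof}
Let $\zeta_B:\C\to[0,1]$ be $\eps$-Lipschitz, equal to $1$ on $B_2$ and to $0$ outside $B_1$. With $F=\prod_{i<j}f(x_i-x_j)$, define
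$$\Gamma_B'=(\Gamma_B)_{\zeta_B},\qquad\hat\Gamma_B=\frac{F\Gamma'_BF}{\Tr(F^2\Gamma'_B)},\qquad\hat\Gamma=\bigotimes_B\hat\Gamma_B .$$
The $k$-body densities of $\Gamma'_B$ are pointwise at most those of $\Gamma_B$. Moreover $|u(x)|\le\|u\|$ for $u\in\gH$. Hence
$$1-\Tr(F^2\Gamma'_B)\le\Big\langle\sum_{i<j}\1(|x_i-x_j|<r)\Big\rangle_{\Gamma_B}\le Cn_*^2r^3\le\eps^2 .$$
Since $\int_{B_2^c}\rho_{\Gamma_B}\le\eta n_B$, the bound on $\av{\cN}_{\hat\Gamma}$ follows.

We now estimate the energy of one cell, without $W_a^>$. Write $h_0=D^*D$ with $D=(\sqrt2c,c_s)$. As $F$ is real and at most $1$,
$$|D_i(F\phi)|^2\le\tfrac12(1+\eps)|\nabla_iF|^2|\phi|^2+2\eps^{-1}|D_i\phi|^2 .$$
Summed over $i$ and evaluated in $\Gamma_B'$, the last term equals $\eps^{-1}\int|\nabla\zeta_B|^2\rho_{\Gamma_B}\le\eta n_B$. Next,
$$\frac12\sum_i|\nabla_iF|^2+F^2\sum_{i<j}W_a^<(x_i-x_j)\le\sum_{i<j}v(x_i-x_j)+\frac12\sum_{i,j,k\text{ distinct}}|\nabla f(x_i-x_j)||\nabla f(x_i-x_k)| .$$
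In $\Gamma_B$, the three-body term is at most $Cn_*^2n_B(\int|\nabla f|)^2\le Cn_*^2r^3a\,n_B\le\eps\mu n_B$.

The compression of $v(x_1-x_2)$ to $\gH\otimes\gH$ is diagonal in the relative angular momentum $m$, with eigenvalues
$$(2\pi)^{-3/2}\int v(x)\,\frac{(|z|^2/2)^m}{m!}\,e^{-|x|^2/2}\,dx .$$
By~\eqref{eq:f}, it is at most $(1+\eps)g\delta+Car^2$. The constant $Car^2$ contributes at most $Car^2n_*n_B\le\eps\mu n_B$. With the upper bound on $h$ in~\eqref{eq:h}, the energy of $\hat\Gamma_B$ without $W^>_a$ is thus at most
$$(1+C\eps)\av{\tilde H^\LL}_{\Gamma_B}+C\eps\mu n_B .$$
These energies add up, because the sets $B_1$ are further apart than the range of $W_a^<$.

It remains to include $W_a^>$. Let $\bar q=\sum_B\1_Bq_B$, where $q_B$ is the function $q$ of $\Gamma_B$. By~\eqref{eq:pair}, the two-body density of $\hat\Gamma$ is at most $C(\bar q(z)+\bar q(z'))e^{-s^2-s'^2}$. For points in different cells this uses $\rho_{\Gamma_B}^2\le2q_B$. So $W_a^>$ contributes at most $Ca\tau\sum_B\av{\I+\cN}_{\Gamma_B}$, which is of the required size.
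\end{proof}

\subsection{Conclusion: proof of Theorem~\ref{thm:main}}\mbox{}

\medskip\noindent\textbf{Step 1, upper bound.} Let $M=N+\lfloor\eps N\rfloor$ and let $\Psi$ be an $M$-particle ground state of $\tilde H^\LL$. By Lemma~\ref{lem:chem},
$$\tilde E_M^\LL\le\tilde E_N^\LL+C\eps\mu N\le C\mu N,$$
and then $J(\Psi)\le C\nu N$ by~\eqref{eq:JI}. We cut $\Psi$ with Proposition~\ref{pro:cut}, glue the pieces with Proposition~\ref{pro:upper}, and average. This produces a state $\hat\Gamma$ with at most $M$ particles such that
$$\av{\tilde H}_{\hat\Gamma}\le\tilde E_N^\LL+C\beps\mu N,\qquad\av{M-\cN}_{\hat\Gamma}\le C\eps^2N .$$
If $\cN<N$ then $M-\cN>\eps N$, so this event has probability at most $C\eps$. Since $\tilde E_n$ is non-negative and non-decreasing, $\av{\tilde H}_{\hat\Gamma}\ge(1-C\eps)\tilde E_N$. Hence
$$\tilde E_N\le\tilde E_N^\LL+C\beps\mu N\le C\mu N .$$

\medskip\noindent\textbf{Step 2, lower bound.} Let $\Psi$ be a ground state of $H_N$. By Step~1 and~\eqref{eq:h}, both $\Tr(Q\gamma)$ and $\omega\int|z|^2\rho_\Psi$ are at most $C\mu N$. Proposition~\ref{pro:lower} applies, and it gives in particular $J(\Psi)\le C\nu N$.

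We cut $\Psi$ with Proposition~\ref{pro:cut}, glue the pieces with Lemma~\ref{lem:glue}, and average. Gluing changes the trapping energy by at most
$$\omega\eta\,\E\sum_Bn_B\int|z|^2e^{-d_B^2/4}\le\omega\eta\int(1+|z|^2)\rho_\Psi\le\eta\mu N .$$
We thus obtain a state $\Gamma$ on $\cF(\gH)$, with at most $N$ particles, such that
\begin{equation}\label{eq:state}
\av{\tilde H^\LL}_\Gamma\le\tilde E_N+C\beps\mu N,\qquad\|\rho_\Gamma-\rho_\Psi\|_{L^1}\le C\eps N .
\end{equation}
By Lemma~\ref{lem:chem}, $\tilde E_N^\LL\le\av{\tilde H^\LL}_\Gamma+C\mu\av{N-\cN}_\Gamma$. This completes the proof of~\eqref{eq:main}.

\medskip\noindent\textbf{Step 3, relative error.} Let $K^{-1}N^{-2}\le\kappa\le K$. Then $\mu\le C_K\sqrt{Na\omega}$, and we have to show that
\begin{equation}\label{eq:order}
E_N^\LL\ge C_K^{-1}N\sqrt{Na\omega}.
\end{equation}
If $N\le8$, then $a$ and $\omega$ are comparable, and $E^\LL_N\ge\min\{\omega,g/(2\pi)\}$ suffices.

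Let $N\ge9$ and take a ground state with total angular momentum $\mathcal L$. We combine~\eqref{eq:pair} with the inequality $\int\rho^2\ge\frac4{9\pi}(\int\rho)^3/\int|z|^2\rho$, whose optimizers are inverted parabolas. This gives
$$\av{\I}\ge\frac{2N^3}{9\pi(\mathcal L+N)}-\frac N{2\pi}.$$
If $\mathcal L\ge N^2/9$, then $E_N^\LL\ge\omega N^2/9$. Otherwise
$$E_N^\LL\ge\omega\mathcal L+\frac{gN^3}{9\pi(\mathcal L+N)}\ge C^{-1}\min\big\{aN^2,\,N\sqrt{Na\omega}\big\}.$$
In each case~\eqref{eq:order} holds, and~\eqref{eq:relative} follows.\qed

\section{The Gross--Pitaevskii and quantum Hall limits}\label{sec:limits}

\subsection{The de Finetti measure: proof of Theorem~\ref{thm:GP}}
Product trial states give the upper bound in~\eqref{eq:GPbound}. For the lower bound, take a ground state $\Psi$ of $H_N^\LL$ with definite angular momentum. It belongs to $\mathfrak K^{\otimes N}$, where $\mathfrak K$ is spanned by finitely many $\varphi_m$.

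The de Finetti measure used in~\cite{CKMR,LNR} has a density proportional to $|\av{u^{\otimes N},\Psi}|^2$ on the unit sphere of $\mathfrak K$. We let $u$ be a point where this density is maximal. Exploiting the first and second order conditions at such a point is a device from quantum information theory, sometimes called argmax rounding, and we claim no credit for it.

The vector $u$ is also a maximizer on the unit sphere of $\gH$. Rescale $\Psi$ so that $\av{u^{\otimes N},\Psi}=1$. For $\phi\in\gH$ orthogonal to $u$ and $t\in\C$,
$$\big|\av{(u+t\phi)^{\otimes N},\Psi}\big|\le\big(1+|t|^2\|\phi\|^2\big)^{N/2}.$$
Expanding at $t=0$ and varying the phase of $t$, we find
$$\av{\phi\otimes u^{\otimes(N-1)},\Psi}=0,\qquad(N-1)\big|\av{\phi^{\otimes2}\otimes u^{\otimes(N-2)},\Psi}\big|\le\|\phi\|^2 .$$
We apply this to the component of $k_z$ orthogonal to $u$, whose squared norm is $1/\pi-|u(z)|^2$:
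$$\big|\av{k_z^{\otimes2}\otimes u^{\otimes(N-2)},\Psi}-u(z)^2\big|\le\frac{1/\pi-|u(z)|^2}{N-1}.$$
Testing the eigenvalue equation against $u^{\otimes N}$ now gives
\begin{align*}
E_N^\LL&=\omega N\av{u,Lu}+\frac g2N(N-1)\int\overline{u(z)}^2\av{k_z^{\otimes2}\otimes u^{\otimes(N-2)},\Psi}\,dz\\
&\ge\omega N\av{u,Lu}+\frac g2N^2\int|u|^4-\frac{gN}{2\pi}\ \ge\ E_N^\GP-\frac{gN}{2\pi}.
\end{align*}
The estimate~\eqref{eq:GPfull} follows from~\eqref{eq:main},~\eqref{eq:order} and $a=\sqrt\kappa\,\sqrt{Na\omega}$.\qed

\subsection{The homogeneous gas: proof of Proposition~\ref{pro:pressure}}\label{sec:pressure}
We use Section~\ref{sec:loc} with $\nu=1$ and a fixed small $\eps$. Constants may depend on $V$. Define
$$p_\eps(t)=\ell^{-2}\sup\big\{t\av{\cN}_\Gamma-\av{\I}_\Gamma:\ \Gamma\text{ is an $n_*$-state of }B\big\}.$$
By magnetic translation invariance this does not depend on $B$. The function $p_\eps$ is convex, non-decreasing, and zero for $t\le0$. Integrating the first bound of~\eqref{eq:pair} over $B$ shows that $p_\eps(t)\le(1+|t|)^2$. Let $\Omega_N$ be the quantity under the limit in~\eqref{eq:pressure}. Let $V_B^+$ and $V_B^-$ be the supremum and the infimum of $V(\cdot/\sqrt N)$ on $B$.

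\medskip\noindent\textbf{Step 1, upper bound.} It is enough to consider vectors $\Psi\in\gH^{\otimes M}$ for which the expression in braces is non-negative. The set where $V(\cdot/\sqrt N)\neq-1$ has area at most $CN$, and $\rho_\Psi^2\le2q$. Therefore $\av{\I+\cN}_\Psi\le C\sqrt N\av{\I+\cN}_\Psi^{1/2}$, that is, $\av{\I+\cN}_\Psi\le CN$. Proposition~\ref{pro:cut} then gives
\begin{align*}
\int V(z/\sqrt N)\rho_\Psi-\av{\I}_\Psi&\le\E\sum_B\big(V_B^+\av{\cN}_{\Gamma_B}-\av{\I}_{\Gamma_B}\big)+C\eps N\\
&\le\E\sum_B\ell^2p_\eps(V_B^+)+C\eps N .
\end{align*}
By dominated convergence, $\limsup\Omega_N\le\int p_\eps(V)+C\eps$.

\medskip\noindent\textbf{Step 2, lower bound.} There are $O(N/\ell^2)$ cells with $V_B^->0$. In each of them choose an $n_*$-state with
$$V_B^-\av{\cN}_{\Gamma_B}-\av{\I}_{\Gamma_B}\ge\ell^2\big(p_\eps(V_B^-)-\eps\big),$$
and take the vacuum in the other cells. Comparison with $p_\eps(2V_B^-)$ shows that $\av{\I}_{\Gamma_B}\le C\ell^2$. Also $\int_{B^c}\rho_{\Gamma_B}\le\eta$. The state given by Lemma~\ref{lem:glue} thus yields $\liminf\Omega_N\ge\int p_\eps(V)-C\eps$.

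\medskip\noindent\textbf{Step 3, conclusion.} Since $\eps$ is arbitrary, $\Omega_N$ converges, and its limit is within $C\eps$ of $\int p_\eps(V)$. Taking $V=t$ on a disk shows that $p(t)=\lim_{\eps\to0}p_\eps(t)$ exists. Then~\eqref{eq:pressure} follows by dominated convergence.

It remains to bound $p'(0^+)$. For $t,\lambda>0$, put
$$V_t=\max\{t-\lambda|z|^2,-1\},\qquad\Omega(t)=\int p(V_t)=\frac\pi\lambda\int_0^tp .$$
By~\eqref{eq:pressure}, uniformly over all states on $\cF(\gH)$,
\begin{equation}\label{eq:dual}
\mathcal E_N(\Gamma):=\frac1N\Big(\av{\I}_\Gamma+\frac\lambda N\int|z|^2\rho_\Gamma\Big)\ge t\,\frac{\av{\cN}_\Gamma}N-\Omega(t)-o(1).
\end{equation}
The Laughlin state $\prod_{i<j}(z_i-z_j)^2e^{-\sum_j|z_j|^2/2}$ has $\av{\I}=0$ and $\int|z|^2\rho=N^2$. Hence $\lambda\ge t-\Omega(t)$. The choice $\lambda=t/2$ gives $\int_0^tp\ge t^2/(4\pi)$ for all $t>0$, and so $p'(0^+)\ge1/(2\pi)$.\qed

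\subsection{Energy and density profile: proof of Theorem~\ref{thm:LDA}}
The number $t_*$ is well defined, since $p$ is continuous, strictly increasing and unbounded on $[0,\infty)$. It satisfies $\Omega'(t_*)=1=\int\varrho_\lambda$. The equality in~\eqref{eq:LDA} follows from
$$e(\varrho)\ge(t_*-\lambda|z|^2)\varrho-p(t_*-\lambda|z|^2),$$
which is saturated almost everywhere by $\varrho_\lambda$.

In the limit considered we have $\mu=O(g)$, $\omega=o(g)$, and the error $\eps+\tau$ of Theorem~\ref{thm:main} tends to $0$. Moreover $\av{\tilde H^\LL}_\Gamma=(1+o(1))\,gN\mathcal E_N(\Gamma)$, uniformly in $\Gamma$.

\medskip\noindent\textbf{Step 1, energy.} By Theorem~\ref{thm:main} we may replace $E_N$ with $\tilde E_N^\LL$. The lower bound is~\eqref{eq:dual} at $t=t_*$.

For the upper bound, fix a small $\eps$ and let $\Gamma=G_P$ be the state built for $V_{t_*}$ in Step~2 of Section~\ref{sec:pressure}. Its density has Gaussian decay away from the region where $V_{t_*}(\cdot/\sqrt N)>0$. The truncation at $-1$ is therefore immaterial, and
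$$\mathcal E_N(\Gamma)\le t_*\frac{\av{\cN}_\Gamma}N-\Omega(t_*)+C\eps+o(1).$$
Comparing with~\eqref{eq:dual}, we find for every $t>0$ that
$$(t-t_*)\frac{\av{\cN}_\Gamma}N\le\Omega(t)-\Omega(t_*)+C\eps+o(1).$$
As $\Omega'(t_*)=1$, this shows that $\av{\cN}_\Gamma/N\to1$ when first $N\to\infty$ and then $\eps\to0$.

In the product state $G$, the particle number is a sum of $O(N)$ independent variables bounded by $n_*$. Its fluctuations are thus $o(N)$. Localization by $P$ removes at most $\eta N$ particles on average. Hence $\av{(N-\cN)_+}_\Gamma/N\to0$ in the same double limit. By Lemma~\ref{lem:chem} and monotonicity,
$$\tilde E_N^\LL\le\av{\tilde H^\LL}_\Gamma+C\mu\av{(N-\cN)_+}_\Gamma,$$
which proves~\eqref{eq:LDA}.

\medskip\noindent\textbf{Step 2, density.} Let $\Gamma_N$ be the state associated with $\Psi_N$ in~\eqref{eq:state}, and put $\varrho_N=\rho_{\Gamma_N}(\sqrt N\,\cdot)$. It suffices to find the limit of $\varrho_N$. We know that $\int\varrho_N\to1$ and $\mathcal E_N(\Gamma_N)\le t_*-\Omega(t_*)+o(1)$.

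Let $\phi$ be real, continuous and compactly supported, and let $\sigma\in\R$. Applying~\eqref{eq:pressure} to $V_{t_*}+\sigma\phi$ gives
$$\limsup_{N\to\infty}\ \sigma\int\phi\,\varrho_N\le\int\big(p(V_{t_*}+\sigma\phi)-p(V_{t_*})\big).$$
The function $p$ is locally Lipschitz, vanishes near $-1$, and is differentiable outside a countable set. It is thus differentiable at $V_{t_*}(z)$ for almost every $z$. Dividing by $\sigma$ and letting $\sigma\to0$ from both sides, we obtain $\int\phi\,\varrho_N\to\int\phi\,\varrho_\lambda$. Since $\int\varrho_\lambda=1$, this is the claimed weak convergence.\qed

\end{document}
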